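\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tb}{\underline{t}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Test-Optional Admissions with Scarce Seats\\ and General Social Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A college whose admission decisions are judged by outsiders may prefer not to see some test scores. Dessein, Frankel, and Kartik (2025) find its best test-optional policy when utilities are affine, disagreement costs are piecewise linear, and seats are unlimited. What should the college do in general? We solve its problem for arbitrary utilities and costs, with a capacity constraint, over all multi-stage mechanisms. Each group of applicants is either admitted wholesale or admitted only on showing a score; at most one group faces a lottery between the two. Monotonicity alone delivers the known predictions about who is admitted. We determine exactly which costs preserve the predictions about who submits. With scarce seats, the lottery can be indispensable, and hiding scores can benefit society.
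\end{abstract}

\section{Introduction}

A college that lets applicants withhold their test scores gives up information it was free to ignore. Many U.S.\ colleges do so nonetheless. \citet{DFK}, henceforth DFK, offer an explanation. The college is criticized when its decisions differ from those that ``society'' would make on the same information, and pooling applicants can reduce that criticism even though society is Bayesian.

DFK's main result (their Propositions 2 and 3) describes the best policy for each group of observably identical applicants. If the college is less selective than society, it either admits the whole group without seeing scores or replicates test-mandatory admissions. If it is more selective, it announces a cutoff that lies between its test-mandatory cutoff and its ideal one. Students above the cutoff submit and are admitted; the others withhold and are rejected.

This result rests on several simplifications. Utilities are affine in a scalar score. Society speaks with one voice, and the cost of disagreeing with it is proportional to its expected loss. Applicants make a single move, to submit or not. And the college has as many seats as it wants. DFK adopt the functional forms for tractability, and they conjecture that a capacity constraint would leave their basic point intact. How much of the characterization survives without these assumptions, and what takes its place when it fails?

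We remove all four simplifications at once. What we keep is the friction at the center of the model: a score report is shown whole or not at all, and a report shown to the college is also seen by society.

Our main result, Proposition~\ref{prop:main}, solves this problem with no assumption on the shape of utilities or costs. There is a shadow price for seats. At that price each group is given one of two treatments. Under \emph{open} admission everyone gets in. Under \emph{screening} nobody gets in without showing a score. At most one group is assigned to the two treatments by lottery. We give a formula for the value of each treatment, and hence for the college's payoff. The reason only two treatments arise is that any route to admission that avoids showing a score is available to every member of the group.

We then ask what each of DFK's assumptions contributes. Their conclusions about \emph{who is admitted} need only that preferences and costs be monotone (Proposition~\ref{prop:monotone}). If costs are also convex, their simple policies are optimal among all mechanisms, apart from the one lottery. A single condition then gives the cutoff, even when society is divided (Proposition~\ref{prop:convex}). Their conclusions about \emph{who submits} do depend on curvature, and Proposition~\ref{prop:range} gives the exact range. Within their class of policies, the result for a less selective college holds in all instances if and only if the relevant cost is S-shaped, and the result for a more selective college if and only if it is convex.

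Scarce seats change two conclusions. The college may do strictly better than with any policy in DFK's class, and society may gain when scores are hidden. But their conjecture about capacity is borne out. Indeed, when society also recognizes that seats are scarce, a mild condition ensures that \emph{any} disagreement under mandatory testing makes hiding some scores strictly profitable (Proposition~\ref{prop:class}). Finally, we compute the worst-case loss from relying on applicants' disclosure instead of designing information freely (Proposition~\ref{prop:design}).

\paragraph{Related literature.} The closest work is DFK, whose results we cite by their arXiv numbering. Their Appendix B considers arbitrary one-round rules in the linear model without a capacity constraint. It uses an exchange of admitted and rejected students that our Lemma~\ref{lem:sort} extends. It also dispenses with random rules, drawing on a note by Frankel and Kartik; that step is unavailable when seats are scarce. \citet{DFKpuzzle} give conditions under which a college cannot gain from hiding scores. Other work on test-optional policies stresses unequal access to tests \citep{GLM,LG}.

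Our incentive argument is of the kind used in models of verification by \citet{GR} and \citet{BDL}. The difference is that the cost of looking at evidence is here determined by a third party's beliefs. \citet{BS} study an organization that commits to decisions which stakeholders then judge, but it need not elicit the state from anyone.

The convex price functions in our formulas come from the duality theory of Bayesian persuasion \citep{KG,Kolotilin,DM,DK}. Our formula for open admission is the dual of that literature, and our formula for screening adapts it to the evidence constraint. Multipliers for side constraints in persuasion appear in \citet{LTT} and \citet{DS}. S-shaped objectives are central to \citet{KMZ}. For discrete states, \citet{KLZ} use the fact that censoring the wrong tail of an S-shaped objective is dominated by full or no disclosure. The same idea underlies the sufficiency half of Proposition~\ref{prop:range}, part~\ref{range1}.

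\section{An Illustrative Example}\label{sec:example}

Take one group of applicants, with scores $t$ uniform on $[0,100]$. In DFK's policies the college \emph{imputes} a score $\tau$ to non-submitters, and students submit when $t>\tau$. We vary the setting in two ways.

\paragraph{Scarce seats.} An admitted student is worth $3t$ to the college and $t-40$ to society. When society would have decided otherwise, the college pays society's expected loss. There are seats for 90\% of the applicants.

Under mandatory testing the college admits scores above 10. It gets $148.5$ from its students and pays $4.5$ in disagreement, for a payoff of $144$. No imputation does better. If $\tau\le 40$, all pooled scores lie below society's threshold, so pooling saves nothing. If $\tau>40$, the rejected students number at least 10\% and have an average score of at least 20, so the payoff is at most $150-6=144$.

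Now let the college toss a public coin for each applicant before asking for a score. On heads, the applicant is admitted unseen. Society does not object, and the college gets $150$. On tails, the applicant must show a score above 20, and the college gets $144-2=142$. This fills the seats exactly and yields $146$. We will see that no mechanism yields more.

\paragraph{A flat cost of disagreement.} Next let seats be unlimited, and let a student be worth $t-80$ to the college and $t-25$ to society. Each decision that society strictly opposes costs the college $10$.

Under mandatory testing the college admits scores above 70 and gets $1.5-4.5=-3$. The linear model would recommend an imputation between 70 and 80. But society then objects to every rejection, and the payoff is at most $-5$. It is better to impute 50 and still admit only scores above 70. Non-submitters now average 25 and draw no objection, so the payoff is $1.5-2=-0.5$. This too will prove optimal. The admission cutoff lies in the range DFK predict, but students with scores between 50 and 70 submit and are rejected.

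\section{A General Model of Admissions under Social Pressure}\label{sec:model}

\subsection{Model Primitives}

\paragraph{Students and preferences.} A student has a public observable $x$, in a Borel subset of a Euclidean space, and a privately known score $t\in\R^k$ with distribution $F(\cdot|x)$. She maximizes her probability of admission. We write $A=1$ for admission and $A=0$ for rejection.

Admission gives the college an underlying utility $u^c(x,t)\in\R$. Society consists of $n$ constituencies, whose utilities from admission form the vector $u^s(x,t)\in\R^n$. Let $m$ be the expectation of $u^s$ given what society observes. Decision $A$ carries a \emph{disagreement cost} $d_A(x,m)\in[0,\infty)$. The college has capacity $K\in(0,1]$, and it maximizes
\[
\E\big[A\,u^c(x,t)-d_A(x,m)\big]\qquad\text{subject to}\qquad \E[A]\le K.
\]
All functions are Borel, and $d_0,d_1$ are lower semicontinuous in $m$. The variables $u^c$, $u^s$, $d_0(x,u^s)$ and $d_1(x,u^s)$ are integrable, both overall and given each $x$. We drop $x$ from the notation when it is fixed.

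\paragraph{Mechanisms.} After $x$ is observed, the college and the student exchange messages for finitely many rounds. The message spaces are standard Borel and do not depend on $t$. At any point the student may \emph{submit} her true score. The college then decides and issues a public statement. It commits in advance to all of its moves, which may be random. Society observes $x$, $A$, the statement, and the score if it was submitted. A \emph{mechanism} is such a protocol together with a Borel strategy that is a best response for every type of student.

An \emph{imputation policy} is the special case studied by DFK. The student submits if and only if her scalar score exceeds $\tau(x)\in[-\infty,\infty]$. A non-submitter is treated as having scored $\tau(x)$, and the probability of admission is weakly increasing in the submitted or imputed score.

\subsection{Discussion of the Model}

Our main result uses nothing further. Later results invoke some of the following conditions.
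\begin{itemize}
\item The environment is \emph{monotone} if $k=1$, $u^c$ is strictly increasing in $t$, each coordinate of $u^s$ is weakly increasing in $t$, $d_0$ is weakly increasing in $m$, and $d_1$ is weakly decreasing in $m$.
\item Society is \emph{united} if $n=1$, $d_0(m)=0$ for $m\le0$, and $d_1(m)=0$ for $m\ge0$.
\item Costs are \emph{convex} if $d_0$ and $d_1$ are convex in $m$. They are \emph{linear} if $n=1$, $d_0(m)=\delta m^+$ and $d_1(m)=\delta(-m)^+$ for some $\delta>0$.
\end{itemize}
DFK's model, which we call the \emph{linear model}, has linear costs, $k=1$, $K=1$, and utilities affine in $t$ with slopes $w^c,w^s>0$. It satisfies all of these conditions.

Our class of mechanisms is deliberately large. Messages may be private, or the statement may disclose them all. As usual in mechanism design, the college chooses among the student's best responses. With general costs, the optimum may therefore rely on truthful reports from students who have nothing at stake. The optimum in Proposition~\ref{prop:convex} needs no such reports, only the submission behavior that DFK assume.

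\subsection{Test-Mandatory Admissions}

Fix $x$, and suppose the college charges itself a price $\eta$ per seat. Admitting a student whose score is public yields
\[
g(t):=u^c(t)-\eta-d_1(u^s(t)),
\]
and rejecting her yields $-d_0(u^s(t))$. So mandatory testing is worth
\[
M:=\E\big[\max\{g(t),-d_0(u^s(t))\}\,\big|\,x\big].
\]

Define the \emph{bar} of a weakly increasing function $f$ as $\sup\{t:f(t)<0\}\in[-\infty,\infty]$. In a monotone environment, let $\tb^c$, $\tb^g$ and $\tb^*$ be the bars of $u^c-\eta$, $g$ and $g+d_0(u^s)$, respectively. Thus $\tb^c$ is the college's ideal cutoff, $\tb^*$ is its test-mandatory cutoff, and $\tb^*\le\tb^g$. If society is united, let $\tb^s$ be the bar of $u^s$. Following DFK, the college is \emph{less selective} than society if $\tb^c<\tb^s$ and \emph{more selective} if $\tb^c>\tb^s$. These notions are all relative to the price $\eta$.

\section{Optimal Admissions}\label{sec:analysis}

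\subsection{What Mechanisms Can Achieve}

An \emph{outcome} at $x$ is a joint distribution of $(t,m,A)$ in which $t\sim F(\cdot|x)$ and $\E[u^s(t)\mid m,A]=m$. Its \emph{net payoff} is $\E[A(u^c(t)-\eta)-d_A(m)]$. An outcome is \emph{open} if $A=1$ almost surely. It is a \emph{screening} outcome if $m=u^s(t)$ almost surely on $\{A=1\}$. Mandatory testing, for example, produces a screening outcome.

\begin{lemma}\label{lem:mix}
At almost every $x$, the outcome of any mechanism is a mixture of an open outcome and a screening outcome. Conversely, any such mixtures, specified measurably in $x$, are produced by some mechanism.
\end{lemma}

Let $p$ be the largest probability with which any type is admitted without submitting. Every type can secure $p$ by imitation. So we may regard a random fraction $p$ of the group as admitted unconditionally, and all remaining admissions as requiring a score.

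\subsection{The General Solution}

For $A\in\{0,1\}$, let $\Pi_A(x)$ be the set of convex functions $\pi:\R^n\to\R$ with $\pi\ge-d_A(x,\cdot)$. Define
\begin{align}
O(x,\eta)&:=\E[u^c\mid x]-\eta+\inf_{\pi\in\Pi_1(x)}\E\big[\pi(u^s)\,\big|\,x\big],\label{eq:O}\\
S(x,\eta)&:=\inf_{\pi\in\Pi_0(x)}\E\big[\max\{g,\pi(u^s)\}\,\big|\,x\big].\label{eq:S}
\end{align}

\begin{proposition}\label{prop:main}
In any environment:
\begin{enumerate}
\item\label{main1} For each $x$ and $\eta$ there is a best open outcome, with net payoff $O(x,\eta)$, and a best screening outcome, with net payoff $S(x,\eta)$.
\item\label{main2} An optimal mechanism exists, and its payoff is
\begin{equation}\label{eq:value}
\min_{\eta\ge0}\Big\{\eta K+\E\big[\max\{O(x,\eta),S(x,\eta)\}\big]\Big\}.
\end{equation}
Fix a minimizer $\eta$, the \emph{seat price}. A mechanism with $\E[A]\le K$ is optimal if and only if $\eta(K-\E[A])=0$ and its net payoff is $\max\{O,S\}$ at almost every $x$.
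\item\label{main3} Some optimal mechanism uses a best open outcome or a best screening outcome at every observable but at most one. At that one, a public lottery chooses between two such outcomes.
\end{enumerate}
\end{proposition}

When $K=1$ we may take $\eta=0$. When observables have an atomless distribution, the exceptional observable is negligible and no lottery is needed.

In \eqref{eq:S}, $\pi(u^s(t))$ is the value of leaving a student among the rejected, including her effect on how society views the others. The college compares this with $g(t)$, the value of admitting her with her score on display.

Any $\eta$ and any admissible price functions give an upper bound on the college's payoff, which makes optimality easy to certify. In the flat-cost example of Section~\ref{sec:example}, the function $\pi(m)=\max\{-0.4m,-10\}$ shows that $S\le-0.5$, while $O\le\E[u^c]=-30$. So the policy described there is optimal.

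With convex costs only affine $\pi$ are needed, because an affine function can be placed between the concave $-d_A$ and any convex $\pi$ above it. With linear costs, in particular,
\[
O=\E[u^c]-\eta-\delta\big(-\E[u^s]\big)^+,\qquad S=\min_{\lambda\in[0,\delta]}\E\big[\max\{g,-\lambda u^s\}\big].
\]
At a minimizing $\lambda$, a screening college admits when $g+\lambda u^s>0$ and rejects when $g+\lambda u^s<0$. This covers, for instance, a test whose math and verbal sections the college and society weight differently.

\subsection{Who Is Admitted}

An outcome has \emph{cutoff} $b\in[-\infty,\infty]$ if, almost surely, students with $t>b$ are admitted and students with $t<b$ are rejected.

\begin{lemma}\label{lem:sort}
In a monotone environment, any screening outcome $(t,m,A)$ can be coupled with a screening outcome $(t',m',A)$ that has a cutoff, so that $t'\ge t$ and $m'\ge m$ on $\{A=1\}$, while $t'\le t$ and $m'\le m$ on $\{A=0\}$.
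\end{lemma}

The new outcome admits better students and makes every decision easier to defend. This requires no assumption about curvature.

\begin{proposition}\label{prop:monotone}
Consider a monotone environment, an observable $x$, and a price $\eta$.
\begin{enumerate}
\item\label{mon1} Every best screening outcome has a cutoff in $[\tb^*,\tb^g]$.
\item\label{mon2} If society is united and the college is less selective, then $\tb^g=\tb^*\le\tb^s$ and $S=M$. So it is optimal either to admit everyone or to replicate mandatory testing.
\item\label{mon3} If society is united and the college is more selective, then $\tb^s\le\tb^*$, $\tb^g=\tb^c$, and $O\le M\le S$, with $O<M$ if $\Pr(t<\tb^*|x)>0$. So it is optimal to screen with a cutoff in $[\tb^*,\tb^c]$.
\end{enumerate}
\end{proposition}

Parts \ref{mon2} and \ref{mon3} are the admission decisions of DFK's Propositions 2 and 3. They now hold for all monotone utilities and costs, among all mechanisms, and, at the seat price, under a capacity constraint.

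\paragraph{Welfare with unlimited seats.} Suppose $K=1$, the environment is monotone, society is united, and scores are atomless. Where the college is less selective, any change from mandatory testing adds students with $t<\tb^*\le\tb^s$. Where it is more selective, any change removes students with $t>\tb^*\ge\tb^s$. So students weakly gain in the first case and weakly lose in the second, and society weakly loses in both. DFK's welfare conclusions thus do not depend on their functional forms. Example~\ref{ex:welfare} below shows that they do depend on unlimited seats.

\subsection{Who Submits}

With convex costs the college wants to pool as much as it can. Fix $x$. Let $L(\tau):=\E[u^s(t)\mid t\le\tau]$, with $L(\tau):=u^s(\tau)$ if $F(\tau)=0$. Select any subgradient $\lambda(m)$ of $d_0$ at each $m$, and put
\[
\Psi(\tau):=g(\tau)+d_0(L(\tau))+\lambda(L(\tau))\cdot\big(u^s(\tau)-L(\tau)\big).
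\]
This is the gain from admitting the best non-submitter. The college receives $g(\tau)$, has one fewer rejection to defend, and leaves behind a weaker pool.

\begin{proposition}\label{prop:convex}
Suppose the environment is monotone, costs are convex, and each $F(\cdot|x)$ is atomless. Then $\Psi$ is strictly increasing, and:
\begin{enumerate}
\item A best open outcome is obtained by imputing $\tau=\infty$ and admitting everyone.
\item A best screening outcome is obtained by imputing the bar of $\Psi$, rejecting non-submitters, and admitting submitters.
\end{enumerate}
Some optimal mechanism uses one of these two policies, computed at the seat price, at every observable but at most one, where a public lottery chooses between them.
\end{proposition}

Society need not be united here. The college may face one constituency that is more selective than it is and another that is less.

In the linear model, let $t^\circ:=\sup\{\tau:L(\tau)\le0\}$ and take $\lambda(m)=\delta\ind\{m>0\}$. Then $\Psi$ equals $g$ below $t^\circ$ and $g+d_0(u^s)$ above it. For a more selective college, the bar of $\Psi$ is therefore the median of $\tb^*$, $t^\circ$ and $\tb^c$. This is DFK's formula.

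In the scarce-seats example of Section~\ref{sec:example}, take $\eta=40$. The college is less selective, $\tb^*=20$, and $O=S=110$. The bound in \eqref{eq:value} is $36+110=146$, which the coin toss attains. So the lottery in Propositions \ref{prop:main} and \ref{prop:convex} cannot be dropped.

\begin{example}[Society can gain]\label{ex:welfare}
There are two equally large groups, each with scores uniform on $[0,100]$. Costs are linear with $\delta=1$, and $K=1/2$. In group 1, $u^c=t+35$ and $u^s=t-35$. In group 2, $u^c=u^s=t$.

A test-mandatory college ranks students by $u^c+u^s=2t$, and so uses the cutoff 50 in both groups. At $\eta=90$ the college is more selective in both. The triple $(\tb^*,t^\circ,\tb^c)$ is $(45,70,55)$ in group 1 and $(45,0,90)$ in group 2. The resulting cutoffs, 55 and 45, fill the seats exactly and hence are optimal.

Students in group 2 gain, although the college is more selective there. Society's expected utility rises by $0.025\times(47.5-17.5)=0.75$. Pooling makes it cheap to reject students in group 1, and the freed seats go to students whom society likes better.
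\end{example}

\paragraph{Is convexity needed?} Let there be one observable, with $K=1$ and $u^s(t)=t$. Let $d_0(m)=\varphi_0(m)$ and $d_1(m)=\varphi_1(-m)$, where each $\varphi_A:\R\to[0,\infty)$ is weakly increasing, left-continuous, and zero on $(-\infty,0]$. These are all the monotone costs of a united society. An \emph{instance} is a utility $u^c(t)=t-\tb^c$ together with a score distribution that has a density and bounded support. Call $\varphi$ \emph{S-shaped} if, for some $\kappa\in[0,\infty]$, it is convex on $\{y\le\kappa\}$ and concave on $\{y\ge\kappa\}$. Convex costs and flat costs are both S-shaped.

\begin{proposition}\label{prop:range}
Fix $\varphi_0$ and $\varphi_1$.
\begin{enumerate}
\item\label{range1} The better of mandatory testing and admitting everyone unseen is optimal among imputation policies in every less selective instance if and only if $\varphi_1$ is S-shaped.
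\item\label{range2} It is optimal among all mechanisms in every less selective instance if and only if $\varphi_1$ is convex.
\item\label{range3} Some imputation policy that rejects non-submitters and admits all submitters is optimal in every more selective instance if and only if $\varphi_0$ is convex. This holds whether optimality is among imputation policies or among all mechanisms.
\end{enumerate}
\end{proposition}

\section{Further Results}\label{sec:further}

\subsection{Interactions Across Students}

A college may face group quotas, or care about the composition of its class. Lemmas \ref{lem:mix} and \ref{lem:sort} leave every group's admission rate unchanged, so they apply to such colleges too.

\begin{corollary}\label{cor:class}
In a monotone environment, any mechanism can be replaced by one that, at almost every $x$, mixes an open outcome with a screening outcome that has a cutoff, admits the same fraction of students, yields weakly more underlying utility, and has a weakly lower disagreement cost. With convex costs and atomless scores, both outcomes can be taken to come from imputation policies.
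\end{corollary}

Society, too, may understand that seats are scarce. It would then compare the admitted class with the best class it could have chosen. With $n=1$, its disagreement is
\[
D:=\max\big\{\E[Bm]:0\le B\le1,\ \E[B]\le K\big\}-\E[Am],
\]
where $B$ ranges over functions of what society observes. Let the college maximize $\E[Au^c]-\delta D$ subject to $\E[A]\le K$. For $K=1$ this is the model with linear costs. For $K<1$, society's standard for one student depends on what it learns about the others.

\begin{proposition}\label{prop:class}
Suppose $k=n=1$, both utilities are strictly increasing in $t$, and each $F(\cdot|x)$ is atomless.
\begin{enumerate}
\item\label{class1} For some $\gamma\ge0$, an optimal mechanism is the one that Proposition~\ref{prop:convex} gives for linear costs, capacity $K$, and the utilities $u^c+\delta\gamma$ and $u^s-\gamma$.
\item\label{class2} Suppose $\Pr(u^s>0)>K$, $\Pr(u^c+\delta u^s>0)>K$, and $\Pr(u^s<0\mid x)>0$ for all $x$. If $D>0$ under optimal test-mandatory admissions, then some imputation policy is strictly better for the college.
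\end{enumerate}
\end{proposition}

The conditions in part~\ref{class2} say that seats are scarce for both parties and that each group contains students whom society would not want at all. With unlimited seats, a less selective college may be criticized and yet gain nothing from hiding scores. Here, each contested admission displaces someone whom society wanted, and pooling makes that rejection cheaper.

\subsection{The Cost of Relying on Disclosure}

A college that could commission any public signal of the score, such as a pass/fail test, could produce every outcome. How much would that be worth?

\begin{proposition}\label{prop:design}
Fix an observable.
\begin{enumerate}
\item\label{des1} If the environment is monotone, society is united, and the college is more selective, then no outcome has a net payoff above $S$.
\item\label{des2} In the linear model, with $\eta=0$ and a less selective college, no outcome has a payoff above $(1+\delta w^s/w^c)\max\{O,S\}$. For any $\delta$, $w^s$ and $w^c$, this factor is the best possible.
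\end{enumerate}
\end{proposition}

\section{Conclusion}

The choice between admitting a whole group and admitting only on evidence follows from the student's incentives. It does not depend on anyone's functional form. Monotonicity turns screening into a cutoff, and convexity makes it optimal for all rejected students to withhold their scores. A capacity constraint adds a seat price and at most one lottery, and it can reverse the effect on society.

We have maintained that the college can commit and that the score report is indivisible. If a student could submit some tests and withhold others, the college could admit on partial evidence, and Lemma~\ref{lem:mix} would no longer describe its options. Our results do not cover that case.

\appendix
\section{Proofs}

We use two published theorems.

\emph{Martingale coupling} \citep{Strassen}. Let $G$ and $H$ be finite measures on $\R^n$ with equal mass and finite first moments. If $\int\pi\dd G\le\int\pi\dd H$ for every convex $\pi$, then they have a coupling $(m,y)$ with $\E[y\mid m]=m$. It suffices to check Lipschitz convex $\pi$, since every finite convex function is an increasing limit of these.

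\emph{Measurable selection} \citep[Corollary 1]{BP}. Let $\mathcal C$ be a Borel subset of a product of two Polish spaces, with compact sections $\mathcal C_x$. Let $f:\mathcal C\to\R$ be Borel and upper semicontinuous on each section. Then a maximizer of $f(x,\cdot)$ on each nonempty $\mathcal C_x$ can be chosen as a Borel function of $x$. Composing with $\arctan$ lets $f$ take the value $-\infty$.

\subsection{Proofs for Section~\ref{sec:analysis}}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $a(x,t)$ be the probability that type $(x,t)$ is admitted, and $q(x,t)$ the probability that she is admitted without submitting. Type $(x,t')$ can follow the strategy of $(x,t)$ until it calls for submission. Hence $q(x,t)\le a(x,t')$ for all $t,t'$. Let $p(x)$ be the essential supremum of $q(x,\cdot)$ under $F(\cdot|x)$. It is Borel, being a limit of $L^j$ norms, and $q\le p\le a$ almost surely.

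Define a label $Z\in\{0,1\}$. A rejected student has $Z=0$. A student admitted without submitting has $Z=1$. A student admitted after submitting has $Z=1$ with probability $(p-q)/(a-q)$, using an independent draw; this case has probability zero where $a=q$. Then $\Pr(Z=1\mid x,t)=p(x)$, so $t$ has distribution $F(\cdot|x)$ given $(x,Z)$.

The rule for $Z$ uses $t$ only when society has seen $t$. Thus $Z$ is a function of society's observation and independent noise, and $\E[u^s\mid x,Z,m,A]=m$. Conditional on $(x,Z)$, the law of $(t,m,A)$ is therefore an outcome. If $Z=1$ it is open. If $Z=0$, every admitted student has submitted, so it is a screening outcome.

For the converse, the college first draws publicly which outcome to use. The student privately reports a score $\hat t$, and the college draws $(m,A)$ from that outcome's conditional law given $t=\hat t$. Under an open outcome it admits her. Under a screening outcome it rejects her if the draw has $A=0$. Otherwise it asks for her score, and admits her if and only if she submits $\hat t$. It announces $m$.

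Reports do not affect admission under an open outcome, and a false report guarantees rejection under a screening outcome. So it is a best response to report truthfully and to submit exactly when asked. By the definition of an outcome, society's expectation is then the announced $m$.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix $x$. The open outcomes and the screening outcomes each form a nonempty weakly compact set. On these sets $\E[A]$ is continuous, and the net payoff is upper semicontinuous with a finite maximum.
\end{lemma}

\begin{proof}
Across outcomes, $t$ has a fixed law and $m$ is a conditional expectation of the integrable variable $u^s(t)$. So the laws of $m$ are uniformly integrable, and the set of outcomes is tight.

Take a weakly convergent sequence of outcomes and a bounded continuous function $h(m,A)$. By uniform integrability, $\E[mh]$ converges to its value under the limit. The same holds for
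\[
\E[u^s(t)h],\qquad \E[Au^c(t)],\qquad \E\big[A\min\{1,|m-u^s(t)|\}\big].
\]
Indeed, $u^s$ and $u^c$ can be approximated in $L^1(F)$ by bounded continuous functions, and the resulting errors are uniform because the law of $t$ is fixed. Hence the limit is an outcome, and the open and screening properties pass to it.

By the portmanteau theorem, $\E[d_A(m)]$ is lower semicontinuous. The net payoff is at most $\E|u^c|+|\eta|$. Finally, the outcome with $A=1$ and $m=u^s(t)$ belongs to both sets and has a finite net payoff.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\underline{Part \ref{main1}}. Fix $x$ and $\eta$. Best outcomes exist by Lemma~\ref{lem:compact}. Let $s$ be the best screening payoff. For any screening outcome and any $\pi\in\Pi_0$, Jensen's inequality gives
\[
\E\big[Ag-(1-A)d_0(m)\big]\le\E\big[Ag+(1-A)\pi(m)\big]\le\E\big[Ag+(1-A)\pi(u^s)\big].
\]
Hence $s\le S$. We now fix $w>s$ and show that $S\le w$.

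By the de la Vall\'ee Poussin criterion, there is a convex $\psi:\R^n\to[0,\infty)$ with $\psi(y)/|y|\to\infty$ as $|y|\to\infty$ and $\E[\psi(u^s)]<\infty$. Consider pairs $(e,G)$, where $e\in L^\infty(F)$ takes values in $[0,1]$ and $G$ is a measure on $\R^n$ with mass $\E[1-e]$ and $\int\psi\dd G<\infty$. Define
\[
J(e,G):=\E[eg]-\int d_0\dd G,\qquad
\Delta_\pi(e,G):=\E[(1-e)\pi(u^s)]-\int\pi\dd G.
\]
Let $\mathcal K$ be the set of pairs with $\Delta_\psi\ge-1$, with the weak$^*$ topology on $e$ and the weak topology on $G$. On $\mathcal K$ we have $\int\psi\dd G\le\E[\psi(u^s)]+1$, so the measures $G$ are tight and have uniformly integrable first moments. Since $\Delta_\psi$ is upper semicontinuous, $\mathcal K$ is compact. On it, $J$ is upper semicontinuous and $\Delta_\pi$ is continuous for every Lipschitz $\pi$.

At each point of $\mathcal K$, some Lipschitz convex $\pi$ satisfies $J+\Delta_\pi<w$. If $\Delta_\pi<0$ for some such $\pi$, take a large multiple of it. Otherwise, Strassen's theorem couples $G$ with the law of $u^s$ under $(1-e)\dd F$. Admit score $t$ with probability $e(t)$, setting $m=u^s(t)$, and draw $m$ for the rejected from this coupling. The result is a screening outcome with net payoff $J(e,G)$. So $J\le s<w$, and $\pi=0$ works.

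By compactness, finitely many functions $\pi_1,\dots,\pi_N$ suffice for all of $\mathcal K$. Let $\mathcal P$ be the convex set of all pairs with $J$ finite. The affine map
\[
\big(J+\Delta_{\pi_1}-w,\ \dots,\ J+\Delta_{\pi_N}-w,\ \Delta_\psi+1\big)
\]
sends $\mathcal P$ to a convex set that misses the nonnegative orthant. By separation, there are $\beta_0,\dots,\beta_N\ge0$, not all zero, such that
\[
\sum_{i=1}^N\beta_i(J+\Delta_{\pi_i}-w)+\beta_0(\Delta_\psi+1)\le0\quad\text{on }\mathcal P.
\]
The pair with $e=0$ and $G$ the law of $u^s$ lies in $\mathcal P$ and has $\Delta_\psi=0$. So $\beta_1,\dots,\beta_N$ are not all zero, and we normalize their sum to one. The convex function $\tilde\pi:=\beta_0\psi+\sum_{i\ge1}\beta_i\pi_i$ then satisfies $J+\Delta_{\tilde\pi}\le w$ on $\mathcal P$.

Taking $G$ concentrated at a point $y$ gives
\[
\E\Big[eg+(1-e)\big(\tilde\pi(u^s)-\tilde\pi(y)-d_0(y)\big)\Big]\le w\quad\text{for all }e\text{ and }y.
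\]
The case $e=0$ shows that $c:=\sup_y\{-\tilde\pi(y)-d_0(y)\}$ is finite. Then $\pi:=\tilde\pi+c$ belongs to $\Pi_0$. Taking suprema over $y$ and $e$ yields $\E[\max\{g,\pi(u^s)\}]\le w$. Thus $s=S$.

An open outcome has net payoff $\E[u^c]-\eta-\E[d_1(m)]$. The same argument, with $e$ held at zero and $d_1$ in place of $d_0$, shows that the maximum of $-\E[d_1(m)]$ is $\inf_{\pi\in\Pi_1}\E[\pi(u^s)]$. This gives \eqref{eq:O}.

\underline{Parts \ref{main2} and \ref{main3}}. Let $\mathcal C_x$ be the union of the open and the screening outcomes at $x$, and let $W:=\max\{O,S\}$. The set $\{(x,\sigma):\sigma\in\mathcal C_x\}$ is Borel. This is because it is defined by countably many conditions on integrals of Borel functions: they fix the law of $t$, make $m$ integrable, impose $\E[(u^s-m)h(m,A)]=0$ for $h$ in a countable determining class, and impose the open or the screening property. The net payoff is Borel in $(x,\sigma)$ for the same reason. By Lemma~\ref{lem:compact} and measurable selection, $W(\cdot,\eta)$ is Borel. The bounds in the proof of that lemma show that it is integrable.

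By Lemma~\ref{lem:mix}, a mechanism with $\E[A]\le K$ has payoff
\begin{equation}\label{eq:weak}
\eta\,\E[A]+\E[\text{net payoff at }x]\ \le\ \eta K+\E[W(x,\eta)]\qquad\text{for every }\eta\ge0.
\end{equation}
As a maximum of affine functions with slopes in $[-1,0]$, $W(x,\cdot)$ is convex and 1-Lipschitz. Also $W\ge-\E[d_0(u^s)|x]$ and $K>0$. So the right side of \eqref{eq:weak} is continuous in $\eta$ and tends to infinity. Fix a minimizer $\eta$.

The maximizers of the net payoff in $\mathcal C_x$ form a compact set with a Borel graph. Select from them, measurably, outcomes $\sigma^-(x)$ and $\sigma^+(x)$ with the smallest and the largest admission rates, $r^-(x)$ and $r^+(x)$.

We claim that the right and left derivatives of $W(x,\cdot)$ at $\eta$ are $-r^-(x)$ and $-r^+(x)$. Minus the admission rate of any maximizer is a subgradient, and so lies between these derivatives. Moreover, maximizers at prices tending to $\eta$ from one side have a limit point. That point is a maximizer at $\eta$, by upper semicontinuity, and minus its admission rate is the derivative on that side. This proves the claim.

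By dominated convergence, the minimality of $\eta$ gives $\E[r^-]\le K$, and also $\E[r^+]\ge K$ if $\eta>0$. If $\eta=0$, use $\sigma^-$ everywhere. If $\eta>0$, identify the observables with a Borel subset of $[0,1]$. The function
\[
y\mapsto\E\big[r^+(x)\ind\{x\le y\}+r^-(x)\ind\{x>y\}\big]
\]
is weakly increasing and right-continuous. Let $y$ be the least point of $[0,1]$ at which it is at least $K$. Use $\sigma^+$ for $x<y$ and $\sigma^-$ for $x>y$, and mix the two at $x=y$ so that $\E[A]=K$.

The construction in Lemma~\ref{lem:mix} implements these outcomes, and they achieve equality in \eqref{eq:weak}. This proves \eqref{eq:value} and part~\ref{main3}. The conditions for optimality in part~\ref{main2} are the conditions for equality in \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Let $Q$ be the quantile function of $F$. Enlarging the probability space if necessary, write $t=Q(\rho)$ with $\rho$ uniform on $[0,1]$. Put $H_j(r):=\Pr(A=j,\ \rho\le r)$ and $z:=\Pr(A=0)$. Both $H_j$ are continuous, and $H_0(r)+H_1(r)=r$. Define
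\[
\rho':=\begin{cases}H_0(\rho)&\text{if }A=0,\\ z+H_1(\rho)&\text{if }A=1,\end{cases}
\qquad t':=Q(\rho').
\]
Then $\rho'$ is uniform, and $A=\ind\{\rho'>z\}$ almost surely. Also $\rho'\le\rho$ on $\{A=0\}$ and $\rho'\ge\rho$ on $\{A=1\}$, and the same inequalities hold between $t'$ and $t$.

On $\{A=1\}$, set $m':=u^s(t')\ge m$. On $\{A=0\}$, set
\[
m':=\E[u^s(t')\mid m,A]\le\E[u^s(t)\mid m,A]=m.
\]
By iterated expectations, $\E[u^s(t')\mid m',A]=m'$. So $(t',m',A)$ is a screening outcome. It has cutoff $Q(z)$, read as $-\infty$ if $z=0$ and $\infty$ if $z=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
\underline{Part \ref{mon1}}. Take a best screening outcome and apply Lemma~\ref{lem:sort}. Disagreement costs weakly fall. Since $u^c$ is strictly increasing, optimality forces $t'=t$ on $\{A=1\}$. Then $t'\le t$ almost surely and the two have the same law, so $t'=t$. Hence the outcome has a cutoff $b$.

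Almost no student with $g(t)+d_0(u^s(t))<0$ is admitted. Otherwise, reject those students while keeping $m=u^s(t)$ for them. This is again a screening outcome, and it is strictly better.

Almost no student with $t>\tb^g$ is rejected. Otherwise, admit those students with $m=u^s(t)$. Each now yields $g(t)>0$ in place of a nonpositive amount. Give the remaining rejected students the belief $\E[u^s(t)\mid m,\,A=0,\,t\le\tb^g]$. This is at most $m$, because $u^s$ is weakly increasing, so their cost does not rise. We again have a strictly better screening outcome.

It follows that the median of $\tb^*$, $b$ and $\tb^g$ is also a cutoff.

\underline{Part \ref{mon2}}. If $u^s(t)\ge0$, then $t\ge\tb^s>\tb^c$, so $g(t)=u^c(t)-\eta>0$. If $u^s(t)<0$, then $d_0(u^s(t))=0$. Hence $g$ and $g+d_0(u^s)$ are negative at the same scores, all of which have $u^s<0$. So $\tb^g=\tb^*\le\tb^s$, and $M=\E[g^+]$. Any screening outcome yields at most $\E[Ag]\le\E[g^+]$. Thus $S=M$.

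\underline{Part \ref{mon3}}. If $u^s(t)\ge0$, then $g(t)=u^c(t)-\eta$. If $u^s(t)<0$, then $t\le\tb^s<\tb^c$, so
\begin{equation}\label{eq:low}
g(t)\le u^c(t)-\eta<0=d_0(u^s(t)).
\end{equation}
Hence $\tb^g=\tb^c$ and $\tb^s\le\tb^*$. In both cases $\max\{g,-d_0(u^s)\}\ge u^c-\eta$, with strict inequality when $t<\tb^*$. Since $O\le\E[u^c]-\eta$ and $M\le S$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
By Jensen's inequality, a best open outcome has constant $m$. By Proposition~\ref{prop:monotone} and Jensen's inequality, any best screening outcome has a cutoff $\tau$ and remains best when all rejected students are pooled. The pooled outcome is that of imputing $\tau$ and admitting exactly the submitters. Its net payoff is
\[
R(\tau):=\int_{(\tau,\infty)}g\dd F-C(\tau),\qquad C(\tau):=F(\tau)\,d_0(L(\tau)).
\]
The function $R$ extends continuously to $[-\infty,\infty]$, because $F$ is atomless, $d_0$ is continuous, and $0\le C(\tau)\le F(\tau)d_0(\E[u^s])$.

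Let $\ell_\tau(m):=d_0(L(\tau))+\lambda(L(\tau))\cdot(m-L(\tau))$. This affine function lies below $d_0$, and it is weakly increasing because $d_0$ is. For all real $\tau$ and $\tau'$,
\[
C(\tau')\ge\int_{(-\infty,\tau']}\ell_\tau(u^s)\dd F,\quad\text{with equality if }\tau'=\tau.
\]
For $\tau<\tau'$ it follows that
\[
\int_{(\tau,\tau']}\big(g+\ell_\tau(u^s)\big)\dd F\ \le\ R(\tau)-R(\tau')\ \le\ \int_{(\tau,\tau']}\big(g+\ell_{\tau'}(u^s)\big)\dd F.
\]
Both integrands are strictly increasing in $t$. So if $F(\tau)<F(\tau')$, then
\begin{equation}\label{eq:slope}
\Psi(\tau)<\frac{R(\tau)-R(\tau')}{F(\tau')-F(\tau)}<\Psi(\tau').
\end{equation}
If $F(\tau)=F(\tau')>0$, then $\ell_\tau=\ell_{\tau'}$. If $F(\tau')=0$, then $\Psi=g+d_0(u^s)$ at both points. In these two cases as well, $\Psi(\tau)<\Psi(\tau')$.

By \eqref{eq:slope} and continuity, $R$ rises up to the bar of $\Psi$ and falls after it, strictly so across any interval of positive probability. Hence that bar maximizes $R$, and every maximizer admits the same students up to a null set. The last assertion follows by pooling, as above, the outcomes selected in Proposition~\ref{prop:main}. Doing so leaves all admission rates unchanged.
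\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
We start with an observation. Suppose $\varphi$ is weakly increasing, left-continuous, and not convex on an open interval. Then there is a distribution $G$, with a density and compact support in that interval, whose mean $\mu$ is a continuity point of $\varphi$ and satisfies $\int\varphi\dd G<\varphi(\mu)$. To see this, take three points at which convexity fails. By left-continuity, it still fails when they are moved slightly left to continuity points, which are dense. Weight the outer two so that their mean is the middle one, and spread each uniformly over a short symmetric interval. If instead $\varphi$ is not concave, the same construction gives the reverse inequality.

In parts \ref{range1} and \ref{range2}, write $\varphi:=\varphi_1$ and $y:=-t$.

\underline{Part \ref{range1}, sufficiency}. Fix an imputation $\tau$. The payoff is affine in the acceptance rule, and a monotone rule is a mixture of deterministic monotone rules. So we may assume that the rule is deterministic. If it rejects non-submitters, it yields at most $S=M$, by Proposition~\ref{prop:monotone}. Otherwise it admits everyone. It then suffices to show that its disagreement cost is at least $\min\{\E[\varphi(y)],\varphi(\E[y])\}$, as these are the costs of admitting everyone with all scores seen and with none seen.

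Let $z:=F(\tau)$, which we may take to be in $(0,1)$. Let $a$ and $b$ be the means of $y$ among submitters and non-submitters, so that $a\le-\tau\le b$. If $-\tau\ge\kappa$, the pool lies in the concave region, and revealing it weakly lowers the cost. So suppose $-\tau<\kappa$. The submitters then lie in the convex region, and the cost is at least
\begin{equation}\label{eq:chord}
(1-z)\varphi(a)+z\varphi(b).
\end{equation}
If $b\le\kappa$, this is at least $\varphi(\E[y])$. If $b>\kappa$, take an affine $\ell$ with $\ell(b)=\varphi(b)$ and $\ell\ge\varphi$ on $[\kappa,\infty)$. There are two cases.
\begin{itemize}
\item If $\ell(a)\ge\varphi(a)$, then convexity on $[a,\kappa]$ gives $\ell\ge\varphi$ on $[a,\infty)$. So the mean of $\varphi(y)$ in the pool is at most $\ell(b)=\varphi(b)$. Revealing the pool weakly lowers the cost.
\item If $\ell(a)<\varphi(a)$, the chord of $\varphi$ from $a$ to $b$ lies above $\ell$, and hence above $\varphi$ on $[\kappa,b]$. By convexity it also lies above $\varphi$ on $[a,\kappa]$. So \eqref{eq:chord} is at least $\varphi(\E[y])$.
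\end{itemize}

\underline{Part \ref{range1}, necessity}. Suppose $\varphi$ is not S-shaped. Let $\kappa$ be the supremum of the $\theta$ for which $\varphi$ is convex on $(-\infty,\theta)$. Then $0\le\kappa<\infty$, and by left-continuity $\varphi$ is convex on $(-\infty,\kappa]$. If $\varphi$ were concave on $(\kappa,\infty)$, it would be concave on $[\kappa,\infty)$, because $\varphi(\kappa)\le\varphi(\kappa+)$. So for some $\theta>\kappa$, $\varphi$ is neither convex on $(-\infty,\theta)$ nor concave on $(\theta,\infty)$.

The observation gives distributions $G_1$ and $G_2$ on these two intervals, with means $\mu_1$ and $\mu_2$, such that $\int\varphi\dd G_1<\varphi(\mu_1)$ and $\int\varphi\dd G_2>\varphi(\mu_2)$. Let $y\sim(1-\varepsilon)G_1+\varepsilon G_2$. Imputing $-\theta$ and admitting everyone costs
\begin{equation}\label{eq:partial}
(1-\varepsilon)\int\varphi\dd G_1+\varepsilon\varphi(\mu_2).
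\end{equation}
This is below $\E[\varphi(y)]$. For small $\varepsilon>0$ it is also below $\varphi(\E[y])$, by continuity at $\mu_1$. Choose $\tb^c<0$ so low that a test-mandatory college admits everyone. The policy then strictly beats both alternatives.

\underline{Part \ref{range2}}. If $\varphi$ is convex, admitting everyone unseen is a best open outcome, and $S=M$. Proposition~\ref{prop:main} then gives the claim. If $\varphi$ is not convex, take $G_1$ from the observation. As $\varphi$ is not identically zero, there is a distribution $G_2$ with a density, bounded support, mean $\mu_2<0$, and $\int\varphi\dd G_2>0=\varphi(\mu_2)$. Form the same mixture. The open outcome that reveals the draws from $G_1$ and pools those from $G_2$ is feasible by Lemma~\ref{lem:mix}, and it costs \eqref{eq:partial}. Conclude as before.

\underline{Part \ref{range3}}. By Proposition~\ref{prop:monotone}, a screening outcome with a cutoff is optimal among all mechanisms. If $\varphi_0$ is convex, it remains so when the rejected students are pooled, which gives a policy of the stated form.

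If $\varphi_0$ is not convex, choose $F$ with $\E[\varphi_0(t)]<\varphi_0(\E[t])$. Choose $\tb^c>0$ so high that $u^c(t)<-\varphi_0(t)$ on the support. A policy of the stated form that admits a positive mass is strictly improved by rejecting its submitters. One that admits a null set pools everyone and costs $\varphi_0(\E[t])$. It is strictly improved by imputing $-\infty$ and rejecting everyone. Both improvements are imputation policies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:further}}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Decompose the outcome by Lemma~\ref{lem:mix}, and apply Lemma~\ref{lem:sort} to its screening part. The construction uses only conditional distribution functions, quantiles and expectations, which have versions that are Borel in $x$. So Lemma~\ref{lem:mix} implements the result. With convex costs, also pool the students in the open part, and separately pool the rejected students. By Jensen's inequality this weakly lowers the cost. With atomless scores, both pooled outcomes come from imputation policies.
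\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
For any feasible $B$ and any $\gamma\ge0$, we have $\E[Bm]\le\gamma K+\E[(m-\gamma)^+]$. Equality holds when $\gamma$ is the least nonnegative number with $\Pr(m>\gamma)\le K$, and $B$ admits the students with $m>\gamma$ and, if $\gamma>0$, enough of those with $m=\gamma$ to fill the seats. Write
\[
h_\gamma(m,A):=(1-A)(m-\gamma)^++A(\gamma-m)^+=(m-\gamma)^+-A(m-\gamma).
\]
Then
\begin{equation}\label{eq:D}
D=\min_{\gamma\ge0}\big\{\gamma K+\E[(m-\gamma)^+]-\E[Am]\big\}
=\min_{\gamma\ge0}\big\{\gamma(K-\E[A])+\E[h_\gamma(m,A)]\big\}.
\end{equation}
Comparison with $\gamma=0$ shows that the minimum is attained in $\Gamma:=[0,\E|u^s|/K]$.

\underline{Part \ref{class1}}. By \eqref{eq:D}, the payoff of a mechanism is the maximum over $\gamma\in\Gamma$ of
\[
\E\big[A(u^c+\delta\gamma)-\delta h_\gamma(m,A)\big]-\delta\gamma K.
\]
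For fixed $\gamma$ this is, up to a constant, the objective of Section~\ref{sec:model} with linear costs and the stated utilities. By the first expression in \eqref{eq:D}, it is $\delta$-Lipschitz in $\gamma$. So its maximum over feasible mechanisms is continuous in $\gamma$, and is largest at some $\gamma\in\Gamma$. The mechanism of Proposition~\ref{prop:convex} for that $\gamma$ is optimal.

\underline{Part \ref{class2}}. Under mandatory testing, the first term in the definition of $D$ does not depend on the college's decisions. So the college admits the mass $K$ of students with the highest $u^c+\delta u^s$, which is a cutoff rule at each $x$. The minimum in \eqref{eq:D} is attained at a $\gamma>0$ with $\Pr(u^s>\gamma)=K$, and $D=\E[h_\gamma(u^s,A)]$.

If $D>0$, the admitted set differs from $\{u^s>\gamma\}$ by a set of positive mass. Both sets have mass $K$, so a positive mass of students with $u^s>\gamma$ is rejected. At their observables, the rejected also include a positive mass with $u^s<0$. Now impute the test-mandatory cutoff at every $x$, and admit exactly the submitters. Admissions are unchanged. By Jensen's inequality $\E[h_\gamma]$ falls, and it falls strictly because those pools have mass on both sides of $\gamma$. By \eqref{eq:D}, $D$ falls strictly too.
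\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
\underline{Part \ref{des1}}. Replace $d_1$ by zero. This weakly raises the net payoff of every outcome. It also makes revealing admitted students' scores costless, so a best screening outcome of the modified problem is best among all outcomes. By \eqref{eq:low} and the proof of Proposition~\ref{prop:monotone}, part~\ref{mon1}, that outcome admits almost no student with $u^s<0$. Its net payoff is therefore the same under the true $d_1$, and so is at most $S$.

\underline{Part \ref{des2}}. Dividing payoffs by $w^c$, we may take $u^c=t-\tb^c$ and $u^s=t-\tb^s$, with cost parameter $\hat\delta:=\delta w^s/w^c$. Since $-d_1(m)\le\hat\delta m$ and $d_0\ge0$, any outcome yields at most
\[
\E\big[A(u^c+\hat\delta m)\big]=\E\big[A(u^c+\hat\delta u^s)\big]\le\E\big[(u^c+\hat\delta u^s)^+\big].
\]
Where $u^s\le0$, we have $u^c+\hat\delta u^s=g$. Where $u^s>0$, we have $u^s<u^c=g$. So the right side is at most $(1+\hat\delta)\E[g^+]=(1+\hat\delta)S$.

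For tightness, let $\tb^c=0$, $\tb^s=1$ and $\varepsilon\in(0,1)$. Give the scores
\[
-3,\qquad \frac{\hat\delta}{1+\hat\delta},\qquad 1+\frac{1}{\varepsilon(1+\hat\delta)}
\]
probabilities proportional to $1$, $1$ and $\varepsilon$. The top two have mean $1$. Pooling and admitting them causes no disagreement and yields $(1+\varepsilon)/(2+\varepsilon)$. On the other hand,
\[
O\le\E[t]<0,\qquad S=\E[g^+]=\frac{\varepsilon+1/(1+\hat\delta)}{2+\varepsilon}.
\]
The ratio tends to $1+\hat\delta$ as $\varepsilon\to0$.
\end{proof}

\end{document}
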